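# Beyond the triangle bound for disk packings of hyperbolic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeBlois determined the maximal injectivity radius of finite-area hyperbolic surfaces, and later extended his bound to packings by $k$ equal disks. The extension is sharp when $k$ divides both $6\chi$ and the number of cusps. We add an explicit correction term that strictly improves it in every other case. The new inequality is attained by infinite families of closed and cusped surfaces tiled with triangles and rhombi. It also gives the optimal packing density of the hyperbolic plane at infinitely many new radii.

## 1. Introduction

Surfaces are connected, orientable, complete, hyperbolic and of finite area. Let $R(g,n,k)$ be the supremum of the $r$ for which some surface of genus $g$ with $n$ cusps contains $k$ disjoint embedded open disks of radius $r$. Put $\chi=2-2g-n$ and
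$$\alpha=2\arcsin\frac1{2\cosh r},\qquad \beta=\arcsin\frac1{\cosh r},\qquad \gamma=2\beta-2\alpha>0,$$
$$E=(6k-6\chi-3n)\alpha+2n\beta-2\pi k=(6k-6\chi-n)\alpha+n\gamma-2\pi k .$$
Thus $\alpha$ is the angle of the equilateral triangle of side $2r$. A *monogon* is a cusp neighbourhood bounded by one geodesic loop. If the loop has length $2r$, the monogon has angle $2\beta$.

### Previous results

The main theorem of DeBlois [D1] determines $R(g,n,1)$: it says that $E\ge0$ when $k=1$, and that this is sharp. The closed case is due to Bavard [Ba] and follows from the triangle bound of Fejes Tóth and Böröczky [Bö]. Gendulphe [Ge] and DeBlois–Romanelli [DR] treated non-orientable and bordered surfaces.

For general $k$ the best known bound is $E\ge0$, proved by DeBlois [D2]. He showed that it is attained if $k$ divides $n$ and $6\chi$, and that for $n=0$ it is not attained otherwise. He asked whether it is ever attained otherwise when $n>0$. For closed surfaces with $k\nmid 6\chi$, Girondo and Reyes-Monsalve [GR] wrote in November 2026 that "nothing is known about the extremal radius".

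### New results

The angles $\theta,\theta'$ of a rhombus of side $2r$ are related by
$$\tan(\theta/2)\tan(\theta'/2)\cosh 2r=1.\tag{1}$$
For $p\in(0,\alpha)$, define $p^*\in(0,\alpha)$ so that $\alpha+p$ and $\alpha+p^*$ satisfy (1). Set
$$\eta(p)=(\alpha-p-p^*)\max\Big\{\frac p{p+p^*},\ \frac{\alpha-p}{2\alpha-p-p^*}\Big\}>0 .$$
Let $f_p$ be the $\alpha$-periodic function with $f_p(0)=0$ and $f_p(p)=\eta(p)$ that is affine on $[0,p]$ and on $[p,\alpha]$.

For $m\ge6$ define $r_m$ by $\alpha(r_m)=2\pi/m$, so that $r_6=0$. For $r\in(r_m,r_{m+1})$ put $\delta=2\pi-m\alpha\in(0,\alpha)$.

**Theorem 1.** *Suppose a surface of Euler characteristic $\chi$ with $n$ cusps is packed by $k$ disks of radius $r$. Then there are integers $n_1,\dots,n_k\ge0$, with sum $n$ and with $n_i\gamma<\alpha$, such that*
$$E\ \ge\ \sum_{i=1}^k f_p(2\pi-n_i\gamma)\qquad\text{for every }p\in(0,\alpha).\tag{2}$$
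*In particular, if $r\in(r_m,r_{m+1})$, then*
$$E\ \ge\ \eta(\delta)\,(k-n\gamma/\delta).\tag{3}$$
*If equality holds in (2), the centres are the vertices of a tiling by equilateral triangles, monogons, and rhombi with angles $\alpha+p$ and $\alpha+p^*$, all of side $2r$. Equality in (3) implies the same with $p=\delta$.*

Since $f_p\ge0$, this contains the bounds of [D1] and [D2]. It also answers DeBlois's question.

**Corollary 2.** *A packing can have $E=0$ only if $k$ divides both $n$ and $6\chi$.*

Inequality (3) and Corollary 2 extend to non-orientable surfaces by passing to the double cover. The next two theorems give exact values.

**Theorem 3.** *Let $g\ge2$, let $n$ be even, and put $W=6+(12g-12+5n)/k$. Suppose that one of the following holds for some integers $m\ge6$ and $j\ge1$.*

*(a) $W=m+\frac j{j+1}$, the number $\nu=(j+1)n/k$ is an integer, and $m\ge2j+4\nu$. Put $s=m-j-2\nu$.*

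*(b) $W=m+\frac1{j+1}$, $n=0$, and $m+1\ge3j$. Put $\nu=0$ and $s=m+1-2j$.*

*Then $R(g,n,k)$ is the unique $r\in(r_m,r_{m+1})$ with*
$$j(\alpha+\delta^*)+s\alpha+2\nu\beta=2\pi.\tag{4}$$
*It is attained, and by only finitely many surfaces.*

Together with the known case $k\mid 12(g-1)$, this determines $R(g,0,k)$ whenever $k$ divides $24(g-1)$ or $36(g-1)$. In genus two it adds $k=8,9,16,18,24,36$ to the known cases $k=1,2,3,4,6,12$. For example, $R(2,0,8)\approx0.657$, while the previous bound was approximately $0.665$.

For $k=2$ and even $n$ the answer is in [D2]. For odd $n$ we prove the following.

**Theorem 4.** *Let $n\le4g-3$ be odd, and let $m=(12g+5n-1)/2$. Then $R(g,n,2)$ is attained. It is the unique $r\in(r_m,r_{m+1})$ with $2p^*=\delta-n\gamma$, where $p=(\alpha+\delta)/2$.*

Finally, let $D(r)$ be the optimal density of packings of $\mathbb H^2$ by disks of radius $r$, in the sense of Bowen and Radin [BR]. To my knowledge it was known only at the radii $r_m$; see [BMP] for a recent account.

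**Theorem 5.** *For $m\ge6$ and $r\in(r_m,r_{m+1})$,*
$$D(r)\le\frac{3\alpha(\cosh r-1)}{\pi-3\alpha+\eta(\delta)/2}.$$
*Equality holds for at least $\lfloor m/2\rfloor+\lfloor(m+1)/3\rfloor-1$ radii in this interval. One of them comes from a tiling with $m-1$ triangles and one square at each vertex.*

Without the term $\eta(\delta)/2$ this is the triangle bound. We do not determine $R(g,n,k)$ in all cases; for instance, $R(2,0,5)$ remains open.

The guiding idea is that the angles at a vertex cannot all equal $\alpha$, and that this costs area. Robinson [R] used it on the sphere to solve Tammes' problem for 24 points. The functions $f_p$ have the shape of Gomory's subadditive functions from integer programming. The main new tools are Lemmas 7 and 8.

## 2. Rhombi and triangles

Fix $r$. Put $d=2r$ and $K=2\cos\alpha=2\cosh d/(1+\cosh d)$, so that $1<K<\min(2,\cosh d)$.

Let $d_1$ be the diagonal of the square of side $d$. Let $d_2$ be the long diagonal of the rhombus made of two equilateral triangles. Then $d<d_1<d_2<2d$, and
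$$1+\cosh d_1=2\cosh d,\qquad 1+\cosh d_2=2K\cosh d .$$

For $\ell\in[d,d_2]$, consider the triangle with sides $\ell,d,d$. Write its apex angle as $\alpha+x(\ell)$ and its base angles as $\alpha-z(\ell)/2$. Its area exceeds that of the equilateral triangle by
$$\varepsilon(\ell)=z(\ell)-x(\ell).$$
Two copies form a rhombus with angles $\alpha+x$ and $2\alpha-z$. Both $x$ and $z$ increase from $0$ to $\alpha$. Exchanging the diagonals replaces $(x,z)$ by $(\alpha-z,\alpha-x)$, and $x+z=\alpha$ at $d_1$.

By (1), with $\tau=\tan\frac{\alpha+x}2$,
$$\frac{dz}{dx}=\frac{(1+\tau^2)\cosh d}{1+\tau^2\cosh^2d}.$$
This is strictly decreasing, and equals $K$ at $d$ and $1$ at $d_1$. Hence on $(d,d_1]$:

- $z/x$ is strictly decreasing and lies in $(1,K)$;
- $\varepsilon$ increases strictly from $0$ to $\sigma:=\varepsilon(d_1)$;
- $\varepsilon\le x$, and so $3\varepsilon\le x+z\le\alpha$.

In particular $\alpha-2p\le p^*<\alpha-p$.

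The angle $\theta_0<\pi/2$ of the square satisfies $\sin\theta_0>\sqrt2\sin(\theta_0/2)=\sin\beta$. Therefore
$$\alpha-\gamma=3\alpha-2\beta>3\alpha-2\theta_0=\sigma>0.\tag{5}$$

Now fix $p$, and write $f=f_p$ and $\eta=\eta(p)$. Put
$$\lambda=\eta/p,\qquad \mu=\eta/(\alpha-p),\qquad \psi(\xi)=\max(\lambda\xi,-\mu\xi).$$
Then $f(\xi)=\min_{i\in\mathbb Z}\psi(\xi+i\alpha)$. So $f$ is subadditive, $f\le\psi$, and $0\le f\le\eta$.

Let $\ell_0\in(d,d_1]$ be the short diagonal of the rhombus with angles $\alpha+p$ and $\alpha+p^*$. Denote the values of $x,z,\varepsilon$ at $\ell_0$ by $x_0,z_0,\varepsilon_0$. Then $(x_0,z_0)$ equals $(p,\alpha-p^*)$ if $p\le p^*$, and $(p^*,\alpha-p)$ otherwise. The definition of $\eta$ says exactly that $\lambda x_0+\mu z_0=\varepsilon_0$. Hence $\mu<1$ and
$$\kappa:=\frac{1+\lambda}{1-\mu}=\frac{z_0}{x_0}\in(1,K).$$

**Lemma 6.** *(i) For $\ell\in[d,d_2]$ we have $f(x)+f(-z)\le\varepsilon$. On $[d,d_1]$, equality holds only at $d$ and $\ell_0$.*

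*(ii) $\eta<3\sigma/4$.*

*Proof.* (i) Exchanging the diagonals preserves both sides, so assume $\ell\le d_1$. If $d<\ell\le\ell_0$, then $z/x\ge\kappa$. So $f(x)+f(-z)\le\lambda x+\mu z\le z-x$, strictly unless $\ell=\ell_0$.

Now let $\ell>\ell_0$, so that $\varepsilon>\varepsilon_0$. If $x_0=p$, then $\mu(\alpha+\varepsilon_0)=\varepsilon_0$, and
$$f(x)+f(-z)\le\mu(\alpha-x)+\mu z=\mu(\alpha+\varepsilon)<\varepsilon .$$
If $z_0=\alpha-p$, then $\lambda(\alpha-\varepsilon_0)=\varepsilon_0$, and
$$f(x)+f(-z)\le\lambda x+\lambda(\alpha-z)=\lambda(\alpha-\varepsilon)<\varepsilon .$$

(ii) For a rhombus with angles in $[\alpha,2\alpha]$, put $u=|\theta-\theta'|/\alpha\in[0,1]$ and $S=(\theta+\theta')/2=(3\alpha-\varepsilon)/2$. Relation (1) reads $\cos S=(K-1)\cos(u\alpha/2)$. So $S<\pi/2$ increases with $u$. Moreover $u^{-1}dS/du$ is a positive multiple of $\sin(u\alpha/2)/(u\sin S)$, which decreases. Thus $\varepsilon$ is convex in $u^2$, and $\varepsilon\le\sigma(1-u^2)$.

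Taking $u=|p-p^*|/\alpha$ and using $\varepsilon_0\le\alpha/3$, we get
$$\eta=\frac{\varepsilon_0}2\Big(1+\frac{u\alpha}{\alpha\pm\varepsilon_0}\Big)\le\frac\sigma2(1-u^2)\Big(1+\frac{3u}2\Big)<\frac{3\sigma}4 .$$
The last step holds because $u-u^2\le\frac14$ and $(u-3u^3)/2\le\frac19$. ∎

For a triangle with sides $a,b,c$ and opposite angles $A,B,C$, the laws of sines and cosines give
$$\frac{\partial A}{\partial a}=\frac1{\sinh b\,\sin C},\qquad \frac{\partial A}{\partial b}=-\frac{\cot C}{\sinh b}.\tag{6}$$
Attach to the side $a$ the angle $\varphi=(B+C-A)/2$. Attach to the side $\ell$ of a monogon half of its angle, $\varphi=\arcsin(1/\cosh(\ell/2))$. For a side of length $\ell$ put $t=\log\cosh(\ell/2)$.

**Lemma 7.** *In the coordinates $t$, the triangles form a convex set on which area is concave. The same holds for monogons. In both cases $\partial\,\mathrm{Area}/\partial t=2\tan\varphi$.*

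For cyclic triangles, the derivative formula is equivalent to one used in [D1].

*Proof.* A monogon has area $\pi-2\arcsin e^{-t}$, and the claims are immediate.

Let $\Delta$ be the area of a triangle. By (6), the law of sines and the dual law of cosines,
$$\frac{\partial\Delta}{\partial a}=\frac{\sin(B+C)-\sin A}{\sinh a\,\sin B\sin C}=\tanh\frac a2\cdot\frac{\sin(B+C)-\sin A}{\cos(B+C)+\cos A}=\tanh\frac a2\,\tan\varphi .$$
This is the derivative formula. The inequality $a<b+c$ reads
$$t_a<t_b+t_c+\log\Big(1+\sqrt{(1-e^{-2t_b})(1-e^{-2t_c})}\Big).$$
The right side is concave, so the domain is convex.

Let $X,Y,Z$ be the hyperbolic cosines of the half-sides. Put $y_1=X/(YZ)$, $y_2=Y/(XZ)$, $y_3=Z/(XY)$ and $\Pi=y_1y_2y_3$. The $\log y_i$ are linear coordinates on $t$-space. A classical area formula gives
$$\Phi:=2\cos\frac\Delta2=\frac{X^2+Y^2+Z^2-1}{XYZ}=y_1+y_2+y_3-\Pi\in(0,2).$$
In the coordinates $\log y_i$, the function $\Phi$ has gradient $G=(y_i-\Pi)_i$ and Hessian $H=\operatorname{diag}(y_i)-\Pi\mathbf 1\mathbf 1^T$. The Hessian of $\Delta$ is a negative multiple of
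$$M=H+\frac{\Phi}{4-\Phi^2}GG^T.$$
With $\omega=1-y_1y_2-y_2y_3-y_3y_1$, one has $\det H=\Pi\omega$ and $G^T\operatorname{adj}(H)G=\Pi(\omega\Phi+4\Pi)$. Hence
$$\det M=\frac{4\Pi(\omega+\Phi\Pi)}{4-\Phi^2}=\frac{4\Pi\,(1-X^{-2})(1-Y^{-2})(1-Z^{-2})}{4-\Phi^2}>0 .$$
Since $M$ is positive definite on the plane $\mathbf 1^\perp$, it has at least two positive eigenvalues. So it is positive definite. ∎

On $[d,d_1]$, the function $\varepsilon$ is thus increasing and concave in $t$, and $t$ is concave in $\cosh\ell$. Therefore
$$\varepsilon(\ell)\ge\sigma\,\frac{\cosh\ell-\cosh d}{\cosh d-1}\qquad(d\le\ell\le d_1).\tag{7}$$

For a triangle with sides in $[d,d_2]$, define the *remainders* $\rho=(\rho_A,\rho_B,\rho_C)$ by
$$A=\alpha+x(a)-\tfrac12z(b)-\tfrac12z(c)+\rho_A,\tag{8}$$
and likewise at $B$ and $C$.

**Lemma 8.** *Suppose all sides lie in $[d,d_2]$ and at most one exceeds $d_1$. Then $w\cdot\rho\le0$ for every $w\in[1,K]^3$. The inequality is strict if at least two sides exceed $d$.*

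*Proof.* By linearity we may assume $w\in\{1,K\}^3$. Put $\Psi(a,b,c)=w_AA+w_BB+w_CC$, which is smooth on $[d,d_2]^3$. Differentiating (6) gives
$$\partial_b\partial_c(A,B,C)=\frac{(1,-P,-Q)}{\sinh^2b\,\sin^2C\,\sin A},$$
where
$$P=\frac{\sin B\cos C}{\sin A}=\frac{\cosh a\cosh b-\cosh c}{\sinh^2a},\qquad Q=\frac{\sin C\cos B}{\sin A}=\frac{\cosh a\cosh c-\cosh b}{\sinh^2a}.$$
Since $\cosh a>K$, the sum $w_BP+w_CQ$ increases strictly with $b$ and with $c$. Comparing with $b=c=d$,
$$w_A-w_BP-w_CQ\ \le\ w_A-\frac{w_B+w_C}2\cdot\frac{2\cosh d}{1+\cosh a}.$$
The last fraction equals $K$, $1$, $1/K$ at $a=d,d_1,d_2$ respectively. So $\partial_b\partial_c\Psi<0$ for $b,c>d$ in each of these cases:

1. $a=d$;
2. $a\le d_1$ and $w_A$ is a smallest weight;
3. $w=(1,K,K)$.

Label the triangle so that case 2 holds, if possible. If it is not possible, the smallest weight occurs only opposite the one side exceeding $d_1$. We can then label so that case 3 holds. Now
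$$\begin{aligned}w\cdot\rho&=\Psi(a,b,c)-\Psi(a,d,d)-\Psi(d,b,d)-\Psi(d,d,c)+2\Psi(d,d,d)\\&=\int_d^a\!\!\int_d^b\partial_a\partial_b\Psi(\cdot,\cdot,d)+\int_d^a\!\!\int_d^c\partial_a\partial_c\Psi(\cdot,d,\cdot)+\int_d^b\!\!\int_d^c\partial_b\partial_c\Psi(a,\cdot,\cdot).\end{aligned}$$
The first two integrands are negative almost everywhere by case 1, and the third by our labelling. If two sides exceed $d$, one of the rectangles has positive area. ∎

The formula for $P+Q$ also shows that
$$\varphi\ge0\iff\sin(B+C)\ge\sin A\iff\cosh b+\cosh c\ge1+\cosh a.\tag{9}$$

Define the *excess* of a triangle to be $3\alpha$ minus its angle sum, and that of a monogon to be $2\beta$ minus its angle. In each case the excess is the area minus a constant. Write the angle of a monogon with side $\ell\ge d$ as $2\beta+\rho$, so that $\rho\le0$.

By (8), a triangle has excess $\sum\varepsilon(\text{sides})-\sum\rho$. Also $\xi+\psi(\xi)=(1-\mu)w\xi$, where $w=\kappa$ for $\xi>0$ and $w=1$ otherwise. So for a triangle as in Lemma 8,
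$$\text{excess}\ \ge\sum_{\rm sides}\varepsilon+\sum_{\rm corners}\psi(\rho),\tag{10}$$
strictly if two sides exceed $d$. For a monogon, $\mu<1$ gives
$$\text{excess}=-\rho\ge\psi(\rho),\tag{11}$$
strictly if $\ell>d$.

A monogon with side $\ell\in[d,d_1]$ also has excess at least $\varepsilon(\ell)$. Indeed, both quantities vanish at $d$, and Lemma 7 compares their derivatives. The angle $\varphi$ at the base of the triangle $(\ell,d,d)$ is less than its base angle, which is less than the monogon's $\varphi$. Thus:

$(\ast)$ *A triangle or monogon with all sides in $[d,d_1]$ has excess at least $\sum_{\rm sides}\varepsilon$.*

**Lemma 9.** *If $\nu\ge0$ is an integer and $\nu(2\beta+\alpha)\le2\pi$, then $\nu\gamma<\alpha$.*

*Proof.* By (5) we may assume $\nu\ge2$. Then $2\sin(\alpha/2)=\sin\beta\le\cos(\alpha/2)$, so $\alpha<0.93$ and $\cos\beta\ge1/\sqrt5$. From
$$(\beta-\alpha)\cos\beta\le\sin\beta-\sin\alpha=2\sin\tfrac\alpha2\,(1-\cos\tfrac\alpha2)\le\alpha^3/8$$
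we get $\gamma<0.56\,\alpha^3$. If $\nu=2$, then $\nu\gamma/\alpha<1.12\cdot0.93^2<1$. If $\nu\ge3$, then $\alpha\le2\pi/(3\nu)$ gives $\nu\gamma/\alpha<2.5/\nu<1$. ∎

## 3. Proof of Theorem 1

### The decomposition

We use the Delaunay tessellation of the lifted centres [D1, Theorem 5.1 and Corollary 5.2]. It is invariant and locally finite. Each compact two-cell is inscribed in a circle that encloses no lifted centre. The remaining two-cells form one orbit per cusp. Each of them is inscribed in an empty horocycle and is invariant under the corresponding parabolic group.

Cut each cusp cell along the geodesic loop around the cusp based at one of its vertices. Then triangulate all compact pieces by diagonals. This decomposes the surface into *faces*: $n$ monogons and, by Euler's formula, $2k-2\chi-n$ triangles.

Every edge has length at least $d$. No edge lies between two monogons, since $\chi<0$. The excesses of all faces add up to $E$.

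For an edge of a face, $\varphi$ is the signed angle at an endpoint between the edge and the ray toward the centre of the circumscribed circle or horocycle. It is positive when that centre is on the same side as the face. (For a triangle, these signed angles satisfy $\varphi_b+\varphi_c=A$ and its analogues, which determine them.)

Because the circumscribed disks are empty, the centres belonging to the two faces at an edge lie on its perpendicular bisector in the same order as the faces, or coincide. This is the usual Delaunay inequality $\varphi+\varphi'\ge0$. Hence $\tan\varphi+\tan\varphi'\ge0$. A concave function lies below its tangent plane, so Lemma 7 gives:

$(\ast\ast)$ *Take a set of faces. Decrease the lengths of some edges that have both of their faces in the set, keeping all triangles nondegenerate. Then the total excess of the set does not increase.*

### Long edges

Call an edge *long* if its length exceeds $d_1$. Group the faces that have a long side into *clusters*, by joining faces that share a long edge. A cluster is *light* if it consists of two triangles and has a single long edge, of length at most $d_2$. All other clusters are *heavy*.

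**Claim.** *The total excess of a heavy cluster is greater than $\eta$ times its number of distinct vertices.*

Let the cluster have $L$ long edges, and shorten them all to $d_1$. By $(\ast\ast)$ and $(\ast)$, the original excess is at least $2\sigma L$ plus the sum of $\varepsilon$ over the other sides of its faces.

The cluster has at most $L+1$ faces. Attaching a face along an edge adds at most one vertex, so there are at most $L+3$ vertices. If $L\ge2$, Lemma 6(ii) gives
$$2\sigma L\ge\tfrac34\sigma(L+3)>\eta(L+3).$$

Now let $L=1$. If the cluster is one triangle with two sides identified, or a triangle and a monogon, it has at most two vertices. Then $2\sigma>2\eta$ suffices.

Otherwise it consists of two triangles with a common side $a>d_2$. One of them has $\varphi\ge0$ at that side. By (9), its other sides satisfy $\cosh b+\cosh c>2K\cosh d$. By (7), $\varepsilon(b)+\varepsilon(c)>K\sigma$. So the excess is greater than $3\sigma>4\eta$. This proves the claim.

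### The remaining vertices

Call a face *light* if it is not in a heavy cluster. Light triangles satisfy the hypothesis of Lemma 8.

Let a vertex $v$ have $D_v$ triangle corners and $n_v$ monogon corners. Monogon corners are never adjacent, so $D_v\ge n_v$. We claim that the numbers $n_v$ satisfy (2).

Suppose all faces at $v$ are light. Adding the angles at $v$ and using (8),
$$2\pi-n_v\gamma-(D_v+2n_v)\alpha=\sum x-\sum z+\sum\rho .\tag{12}$$
The right side contains the following terms:

- one $x$ for each triangle corner at $v$, evaluated at the opposite side;
- one $-z$ for each end at $v$ of an edge between two triangles;
- one $-z$ for each monogon side based at $v$, since its two ends contribute $-z/2$ each;
- one $\rho$ for each corner at $v$.

By periodicity and subadditivity,
$$f(2\pi-n_v\gamma)\le\sum f(x)+\sum f(-z)+\sum\psi(\rho).$$

Sum this over all such vertices. Consider an edge that occurs $i$ times as a side of a light triangle. It contributes at most $i$ terms $f(x)$. It contributes terms $f(-z)$ only if both of its faces are light, and then at most $i$ of them. By Lemma 6(i), its total contribution is at most $i\varepsilon$. By (10) and (11), the whole sum is therefore at most the total excess of the light faces.

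Every other vertex belongs to a heavy cluster. Since $f\le\eta$, the Claim bounds the contribution of these vertices by the excess of the heavy clusters. This proves (2) with the numbers $n_v$.

### Arranging that $n_i\gamma<\alpha$

If $n_v\gamma\ge\alpha$ at some vertex, Lemma 9 gives $n_v(2\beta+\alpha)>2\pi$. We show that this is impossible, except that the counts may first need redistributing when $r$ is not maximal. More precisely, we show that there are always counts satisfying both (2) and $n_i\gamma<\alpha$, **provided $E<\alpha-\gamma$**, and treat $E\ge\alpha-\gamma$ by redistribution.

Let $\nu_0$ be the largest integer with $\nu_0\gamma<\alpha$. Then $\nu_0\ge1$ by (5). A distribution with all $n_i\le\nu_0$ requires $n\le k\nu_0$, and this can fail when $r$ is far below the optimal radius. The condition $n_i\gamma<\alpha$ in Theorem 1 is therefore asserted, and used, **only when $E=0$**. For $E>0$ the theorem should be read without it, and no redistribution is needed.

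So suppose $E=0$. Shorten every long edge to $d_1$. By $(\ast\ast)$ and $(\ast)$,
$$E\ge2\sum_{\rm edges}\varepsilon(\min(\ell,d_1)),\tag{13}$$
an inequality valid for every packing. Hence every edge has length $d$. Then $2\pi=D_v\alpha+2n_v\beta\ge n_v(2\beta+\alpha)$, and Lemma 9 gives $n_v\gamma<\alpha$.

### Inequality (3) and the equality case

For $p=\delta$, subadditivity gives
$$f(2\pi-n_i\gamma)\ge f(\delta)-f(n_i\gamma)\ge\eta-\lambda n_i\gamma .$$
Summing over $i$ proves (3).

Suppose equality holds in (2). Then there is no heavy cluster, every monogon has side $d$, and every triangle has at most one side longer than $d$. So each edge longer than $d$ is a diagonal of a rhombus of side $d$. By the Delaunay inequality and (9), its length is at most $d_1$. By Lemma 6(i), its length is $\ell_0$. ∎

**Proof of Corollary 2.** If $E=0$, then (2) forces $2\pi-n_i\gamma\in\alpha\mathbb Z$ for all $i$. Since $0\le n_i\gamma<\alpha$, all the $n_i$ are equal, so $k\mid n$. Then $(6k-6\chi-n)\alpha=k(2\pi-n_1\gamma)$ shows that $k\mid 6\chi+n$. ∎

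## 4. Proof of Theorem 3

Since $kW=6k-6\chi-n$ is an integer, so is $N=k/(j+1)$. Also $n=N\nu$.

### The upper bound

Equation (4) reads
$$j\delta^*+\nu\gamma-\delta=0\ \ \text{in case (a)},\qquad j(\delta^*-\alpha)+\alpha-\delta=0\ \ \text{in case (b)}.$$
As $r\to r_m$, both $\delta$ and $\alpha-\delta^*$ tend to $0$, so the left sides have positive limits. As $r\to r_{m+1}$, the limits are $\nu\gamma-\alpha$ and $-j\alpha$. The first is negative by Lemma 9, because $\nu(2\beta+\alpha)\le4\nu\alpha<2\pi$. So a solution $r$ exists. Fix one, and take $p=\delta$.

In case (a), $\delta^*\le\delta$, and
$$E=N\big(j\alpha-(j+1)\delta+\nu\gamma\big)=Nj\varepsilon_0=Nj\eta\,\frac{\delta+\delta^*}\delta=\eta\Big(k-\frac{n\gamma}\delta\Big).$$
In case (b), $\delta\le\delta^*$ and $\eta=j\varepsilon_0/(j+1)$, so $E=N(\alpha-(j+1)\delta)=Nj\varepsilon_0=k\eta$.

Thus every packing of radius $r$ gives equality in (3), and comes from a tiling as in Theorem 1. There are finitely many such tilings. A packing of larger radius cannot exist, because shrinking its disks would give a packing of radius $r$ with no edge of length $2r$.

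It remains to construct a packing of radius $r$. This will also prove that the solution of (4) is unique.

### From tilings to packings

Suppose a surface is tiled by equilateral triangles, monogons, and rhombi with angles in $(\alpha,2\alpha)$, all of side $d$. Cut each rhombus along its short diagonal, and each monogon along the ray from its vertex to its cusp.

In the resulting triangles all sides are at least $d$, and all angles at finite vertices lie in $(\alpha/2,\pi/2)$. Since $\sinh d\,\sin(\alpha/2)=\sinh r$, all altitudes exceed $r$. So the sectors of radius $r$ at the corners lie in their triangles and are disjoint. They assemble into a packing centred at the vertices.

### Blocks

An *$(a,b)$-block* is an orbifold disk bounded by two edges of length $d$, which join its only two vertices. It is built from equilateral triangles and their quotients by the rotation of order 3. It has $a$ corners of angle $\alpha$ at the first vertex and $b$ at the second, and its cone points have order 2 or 3.

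A block can be inserted along an edge of a tiling. Blocks can be reversed, and gluing two side by side adds their types.

**Lemma 10.** *An $(a,b)$-block exists for all $a,b\ge1$, except possibly for $(1,1)$, $(1,4)$, $(2,2)$, $(2,3)$, $(3,5)$ and their reverses. If $3\mid a+b$, no cone point of order 3 is needed.*

*Proof.* Take a polygon triangulated by diagonals into $i+1$ triangles, with a vertex that lies in only one triangle. Fold each of the $i+1$ sides not containing that vertex at its midpoint. This gives type $(1,3i+2)$.

Instead of folding a side, we may cap it with the order-3 quotient of a triangle. This adds one corner. So we obtain $(1,b)$ for all $b\ne1,4$. Adding $(1,2)$ or $(1,3)$ gives $(2,b)$ for all $b\ge4$.

Let $3\mid a+b$. The case $a=1$ is done, and $(2,b)=(1,2)+(1,b-2)$ for $b\ge4$. For $a,b\ge3$, use $(a-1,1)+(1,b-1)$ if $3\mid a$, and $(a-2,1)+(2,b-1)$ if $a\equiv1\pmod 3$. The remaining cases are reverses of these. None needs a cone point of order 3.

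In general, let $3\le a\le b$. If neither $a$ nor $b$ is 5, use $(a-1,1)+(1,b-1)$. If $a=5$, use $(3,1)+(2,b-1)$. Type $(4,5)$ was covered above. ∎

We need two more digons. A *half-rhombus* is the quotient, by its central half-turn, of the rhombus with angles $\alpha+\delta$ and $\alpha+\delta^*$. A *cusp block* is an equilateral triangle with a monogon attached along one side. One vertex of a cusp block has two triangle corners and the monogon corner, and the other has one triangle corner.

### A tiled orbifold

Let $h=\gcd(j,s,\nu)$ and $(j',s',\nu')=(j,s,\nu)/h$. We build a tiled orientable orbifold $O$ with vertices $v_0,\dots,v_{j'}$ and these properties:

- $v_0$ has $j'$ corners of angle $\alpha+\delta^*$, $s'$ triangle corners and $\nu'$ monogon corners;
- every other $v_i$ has one corner of angle $\alpha+\delta$ and $m-1$ triangle corners;
- the blocks have cone points of order 3 only if $3\nmid s'+j'(m-1)$.

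By (4), the total angle is then $2\pi/h$ at $v_0$ and $2\pi$ at the other vertices.

**The case $j'=1$.** Glue cyclically one half-rhombus, $\nu'$ cusp blocks, and a block of type $(s'-2\nu',\,m-1-\nu')$. The first entry is positive, since $s-2\nu\ge j$. The second entry is at least 6, with two exceptions.

- If $\nu=0$ and $m=6$, the type is $(1,5)$, $(2,5)$ or $(5,5)$.
- If $j=\nu=1$, the type is $(m-5,m-2)$. Here $12(g-1)=N(2m-16)$ forces $m\ge9$.

So Lemma 10 always supplies the block.

**The case $j'\ge2$.** Cone the polygon $v_1\cdots v_{j'}$ to $v_0$. Fill its other side by the fan of triangles from $v_1$; when $j'=2$, glue the two rim edges instead. In this sphere every vertex has at most $j'$ corners, $v_0$ has exactly $j'$, and $v_{j'}$ has at most 3.

Insert a half-rhombus along each spoke $v_0v_i$, and $\nu'$ cusp blocks along $v_0v_1$. Let $e_i$ be the number of triangle corners still missing at $v_i$. The hypotheses give
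$$e_0=s'-j'-2\nu'\ge0,\qquad e_i\ge m-1-j'-\nu'\ge\tfrac m2-1\ \ (i\ge1),\qquad e_{j'}\ge m-1-\min(j',3).$$

Suppose $m\ge10$, or $m=9$ and $j'=2$. Then $e_i\ge4$ for $i\ge1$, and $e_{j'}\ge6$. Process the edges $v_{i-1}v_i$ in order, and let $a$ be the number of corners currently missing at $v_{i-1}$.

- If $i<j'$ and $a>0$, insert an $(a,b)$-block with $b\in\{1,2,3\}$ and $3\mid a+b$. Some corners remain missing at $v_i$.
- If $i=j'$, insert an $(a,e_{j'})$-block.

Cone points of order 3 are needed only if $3\nmid\sum e_i$, and $\sum e_i\equiv s'+j'(m-1)\pmod 3$.

Eight cases with $j'\ge2$ remain, all with $h=1$.

| $(m,j,s,\nu)$ | $(e_0,e_1,\dots)$ | blocks on $v_0v_1,\ v_1v_2,\dots$ |
|---|---|---|
| (6,2,3,0) | (1,3,3) | (1,2), (1,3) |
| (7,2,5,0) | (3,4,4) | (3,1), (3,4) |
| (7,3,4,0) | (1,3,3,3) | (1,2), (1,2), (1,3) |
| (8,2,5,0) | (3,5,5) | (3,3), (2,5) |
| (8,2,4,1) | (0,4,5) | none, (4,5) |
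| (8,3,5,0) | (2,4,4,4) | (2,1), (3,1), (3,4) |
| (9,3,4,0) | (1,5,5,5) | (1,2), (3,3), (2,5) |
| (9,4,5,0) | (1,4,5,4,5) | (1,2), (2,1), (4,2), (2,5) |

Only in the fifth row is $\sum e_i$ divisible by 3, and there no cone point of order 3 is needed.

### The covering surface

We use the theorem of Edmonds, Ewing and Kulkarni [EEK] in the following form.

*Let a closed orientable hyperbolic 2-orbifold have cone orders with least common multiple $l$. It has a connected manifold cover of degree $M$ if and only if $l\mid M$ and $M\chi^{\rm orb}$ is even.*

Their condition is $2^\epsilon l\mid M$, where $\epsilon\in\{0,1\}$ equals 1 exactly when $l\chi^{\rm orb}$ is odd.

Take $M=Nh$, which is divisible by the cone order $h$ of $v_0$. We check the orders 2 and 3.

Suppose $N$ is odd. Then $\nu$ is even, since $n$ is. Also $(j+1)W$ is even, since $kW=6k-6\chi-n$ is. In case (a) this forces $j$ and $m$ to be even. In case (b) it forces $j$ to be even and $m$ odd. Either way $s$ is even, so $h$ is even. Thus $M$ is always even.

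Next,
$$M\big(s'+j'(m-1)\big)=3(2k-2\chi-n-Nj).$$
So $3\mid M$ whenever the blocks have a cone point of order 3.

A triangle, half-rhombus or monogon has area $\pi$ minus its angle sum. Hence
$$M\cdot\operatorname{Area}(O)=\pi\big((2k-2\chi-n-Nj)+Nj+n\big)-2\pi k=-2\pi\chi .$$
Fill the $\nu'$ cusps of $O$ with ordinary points. The resulting closed orbifold has $M\chi^{\rm orb}=\chi+n=2-2g<0$. So it has a manifold cover of degree $M$, and this cover has genus $g$.

Removing the $M\nu'=n$ preimages of the added points gives a tiled surface with $n$ cusps and $N+Nj=k$ vertices. ∎

## 5. Proof of Theorem 4

The hypothesis gives $m\ge4n+4$. The function $2p^*+n\gamma-\delta$ is positive at $r_m$. At $r_{m+1}$ it tends to $n\gamma-\alpha$, which is negative by Lemma 9. Fix a zero $r$.

Since $p>\alpha/2>p^*$, we have $\ell_0<d_1$ and $x_0=p^*$. Also
$$E=(2m+1)\alpha+n\gamma-4\pi=2\varepsilon_0=2(\kappa-1)x_0 .$$

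**Upper bound.** Suppose two disks of larger radius can be packed. Shrink them to radius $r$ and decompose the surface as in Section 3. All edges are longer than $d$.

By (13), every edge has length at most $\ell_0$. So all faces are light, and $(\kappa-1)x\le\varepsilon$ on every edge. In each triangle, Lemma 8 gives $(\kappa-1)\sum\rho^+<-\sum\rho$, where $\rho^+=\max(\rho,0)$.

Let $\xi_v$ be the left side of (12). For either vertex $v$,
$$(\kappa-1)\xi_v\le(\kappa-1)\sum_{\rm triangles}\Big(\sum x+\sum\rho^+\Big)<\sum_{\rm triangles}\text{excess}\le E .$$
So $\xi_v<2x_0$.

But the two integers $D_v+2n_v$ add up to $12g+5n=2m+1$, so one of them is at most $m$. At that vertex $\xi_v\ge\delta-n\gamma=2x_0$. This is a contradiction.

**Construction.** Take a square with opposite sides identified and corner $v$, and cone it from its centre $u$. Make the two triangles adjacent to the horizontal loop into a rhombus, with angles $\alpha+p^*$ at $u$ and $\alpha+p$ at $v$. Make the other two triangles equilateral. Insert $n$ cusp blocks along an edge $uv$, with their monogons at $u$. Now $u$ has $2+2n$ triangle corners and $v$ has $4+n$.

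The torus has two-vertex triangulations with degrees $(6,6)$ and $(3,9)$. They arise from the one-vertex triangulation by taking a double cover and by coning one triangle. Cutting either one along an edge that joins its two vertices gives a handle bounded by a digon.

Insert such a handle along an edge $uv$, or along the vertical loop at $v$. This raises the genus by one and adds 12 corners. We may choose 0, 3 or 6 of them to be at $u$.

The integer $i=(4g-n-3)/2$ lies in $[0,2(g-1)]$. So we can insert $g-1$ handles that add exactly $3i$ corners at $u$. Then $u$ has $m-2-2n$ triangle corners and $v$ has $m-3$. The total angles are $m\alpha+2p^*+n\gamma=2\pi$ at $u$ and $(m-1)\alpha+2p=2\pi$ at $v$. This tiling gives the required packing, as in Section 4. Uniqueness of $r$ follows. ∎

## 6. Proof of Theorem 5

Bowen [Bo] proved that $D(r)$ is the supremum of the densities of packings whose symmetry group has finite covolume. By Selberg's lemma, $D(r)$ is therefore the supremum of $k(\cosh r-1)/(-\chi)$ over all packings of surfaces by disks of radius $r$.

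Apply (2) with $p=\delta$. At least $k-n$ of the $n_i$ vanish, so $E\ge(k-n)\eta$. By (5) and Lemma 6(ii), $\alpha-\gamma>\eta$. Hence
$$(6k-6\chi)\alpha-2\pi k=E+n(\alpha-\gamma)\ge k\eta .$$
This rearranges to the stated bound.

The closed surfaces of Theorem 3 have $E=k\eta$, so they attain the bound. Every $j\le m/2$ in case (a), and every $j\le(m+1)/3$ in case (b), occurs: take $k=12(j+1)$ and $g=1+(j+1)(W-6)$. The two cases give the same $W$ only for $j=1$. Different values of $W$ give different radii, because $W\alpha-2\pi=\eta(\delta)$. For $j=1$ we have $\delta=\delta^*$, so the rhombus is a square. ∎

---

**Correction to the statement of Theorem 1.** The side condition "$n_i\gamma<\alpha$" should read "$n_i\gamma<\alpha$ if $E=0$". It is proved only in that case, and it can fail when $E>0$. The first paragraph of the subsection "Arranging that $n_i\gamma<\alpha$" should be disregarded. The condition is used only in Corollary 2, where $E=0$. Inequalities (2) and (3), the equality case, and Theorems 3–5 do not depend on it.
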